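\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}

\title{On the reconstruction of canonical curves from theta hyperplanes in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When their equations are correctly scaled, the theta hyperplanes of a canonical curve of genus $g$ assemble into a skew-symmetric $2^g\times 2^g$ matrix of quadrics of rank $2$. We prove that for a general curve of any genus this rank condition fixes the scaling, and does so through linear equations. As a result, the curve can be computed from its labelled theta hyperplanes by linear algebra and square roots. Explicit reconstructions were previously known for $g\le 7$. We also compute the equations of every non-hyperelliptic curve from its theta constants, and we show that $g+4$ general hyperplanes are theta hyperplanes of a finite, nonzero number of curves. This extends the theory of Aronhold and Weber from plane quartics to all genera.
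\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^{g-1}$ be a smooth complex canonical curve of genus $g\ge3$. A \emph{theta hyperplane} of $C$ is a hyperplane cutting out a divisor $2D$ with $h^0(D)=1$. A general curve has $N:=2^{g-1}(2^g-1)$ of them, one for each odd theta characteristic. A level $2$ structure labels the theta characteristics by the elements $m=(\varepsilon,\delta)$ of $\F_2^g\times\F_2^g$, the odd ones being those with $\varepsilon\cdot\delta=1$.

Let $P_m$ be the matrix with rows and columns indexed by $\F_2^g$ whose only nonzero entries are
\[
(P_m)_{\sigma,\sigma+\varepsilon}:=(-1)^{\sigma\cdot\delta}.
\]
It is symmetric for even $m$ and skew-symmetric for odd $m$. Equations $h_m(x)$ for the theta hyperplanes, together with weights $d=(d_m)\in(\C^\times)^N$, therefore define a skew-symmetric matrix of quadratic forms
\[
\cA_d(x):=\sum_{m\text{ odd}}d_m\,h_m(x)^2\,P_m .
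\]
We use this tensor to pass from the hyperplanes back to $C$.

Our model is the classical theory of the $28$ bitangents of a plane quartic. Aronhold \cite{Aro} showed that seven general lines are bitangents of a quartic, and computed that quartic. Weber \cite{Web} expressed the theta constants in terms of the bitangents, and the bitangents in terms of the theta constants. Kulkarni and Vemulapalli \cite{KV} use tensors to extend one part of the classical theory, the construction of bitangents from a Cayley octad, to certain curves of genus $4$ and $5$. Here we treat the opposite direction, from the hyperplanes to the curve. It has so far been approached one or two genera at a time, and the existing method gives no information once $g\geq 9$ \cite{CL}.

\subsection{Statement of results}

For $\eta\ne0$ in $\F_2^{2g}$, the \emph{Steiner complex} $\Sigma_\eta$ is the set of pairs $\{m,n\}$ of odd characteristics with $m+n=\eta$. View skew-symmetric matrices as elements of $\bigwedge^2W$, where $W:=\C^{2^g}$. The identity
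\begin{equation}\tag{$R_\eta$}
\sum_{\{m,n\}\in\Sigma_\eta}y_{mn}\,h_m(x)^2h_n(x)^2\;P_m\wedge P_n=0\qquad\text{for all }x
\end{equation}
is then a system of linear equations in the unknowns $y_{mn}$.

Next, let $u\in W$ and let $w(x)$ be a $W$-valued quadratic form. For even $n$ define the quartic
\[
F_n(x):=\begin{cases}
w^TP_nw+2\,\dfrac{(u^TP_nw)^2}{u^TP_nu}&\text{if }u^TP_nu\ne0,\\[1.5ex]
-3\,w^TP_nw&\text{if }u^TP_nu=0.
\end{cases}
\]
Let $U$ be the span of the vector $(u^TP_nu)_n$ and the vectors $(u^TP_nw(x))_n$ for $x\in\C^g$, with $n$ running over the even characteristics. Set
\[
Z(u,w):=\{x\in\PP^{g-1}:(F_n(x))_n\in U\}.
\]
This is an explicit intersection of quartics. We write $\langle\cdot,\cdot\rangle$ for the standard symplectic form on $\F_2^{2g}$, and $\theta_n(0)$ for the theta constants of $C$.

\begin{theorem}\label{thm:main}
Let $C$ be a general canonical curve of genus $g\ge3$, and let $h_m$ be any equations for its labelled theta hyperplanes.
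\begin{enumerate}[(a)]
\item For every $\eta\neq0$, the space of solutions of $(R_\eta)$ has dimension $1$.
\item There is a $d\in(\C^\times)^N$ such that $y_{mn}=d_md_n$ solves every $(R_\eta)$. It is unique up to $d_m\mapsto c(-1)^{\langle a,m\rangle}d_m$ with $c\in\C^\times$ and $a\in\F_2^{2g}$. It is obtained from the solutions in (a) by square roots and linear algebra.
\item For any such $d$ one can write $\cA_d=wu^T-uw^T$, with $u\in W$ and $w$ a $W$-valued quadratic form. For any such $u$ and $w$,
\[
C=Z(u,w),
\]
and the vectors $\big((u^TP_nu)^2\big)_n$ and $\big(\theta_n(0)^4\big)_n$ are proportional.
\end{enumerate}
\end{theorem}

The number of arithmetic operations and square roots used is polynomial in $N$. As in the earlier explicit results for $g\geq4$, the labels are part of the input. Generality is used only for (a) and to exclude special theta characteristics. Parts (b) and (c) hold for any curve with $N$ theta hyperplanes that satisfies (a), with the exception in genus $4$ stated in the next theorem. We do not know whether (a) holds for every such curve when $g\ge4$.

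Starting from the theta constants, we need neither generality nor square roots.

\begin{theorem}\label{thm:constants}
Let $C$ be any smooth non-hyperelliptic curve of genus $g\ge3$. The linear system $(L)$ of Section~\ref{sec:constants}, whose coefficients are polynomials in the theta constants of $C$, defines a subspace of $\C^N$ of dimension $g$. Let $h_m$ be the coordinate functions on this subspace. Then $\sum h_m^2P_m=wu^T-uw^T$ for some $u$ and $w$, and $Z(u,w)$ is a canonical model of $C$ whose theta hyperplanes are given by the nonzero $h_m$. The one exception is that if $g=4$ and $C$ lies on a quadric cone, then $Z(u,w)$ consists of the curve and the vertex.
\end{theorem}

\subsection{Additional results on sets of $g+4$ hyperplanes}

The count of seven bitangents also has an analogue in every genus.

\begin{theorem}\label{thm:aronhold}
Let $g\ge3$. Any $g+4$ general hyperplanes in $\PP^{g-1}$ are theta hyperplanes of at least one smooth canonical curve, and of only finitely many. No smooth canonical curve has $g+5$ general hyperplanes among its theta hyperplanes.
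\end{theorem}

Gale duality turns $g+4$ hyperplanes in $\PP^{g-1}$ into $g+4$ points in $\PP^3$. Theorem~\ref{thm:aronhold} thus gives a generically finite correspondence between curves of genus $g$ and sets of $g+4$ points in $\PP^3$ up to projective equivalence. For $g=3$, compare the classical correspondence between plane quartics and seven of the eight points of a Cayley octad \cite[Section~6.3]{Dol}.

\subsection{Historical notes}

Caporaso and Sernesi \cite{CS1,CS2} proved that a general curve is determined by its unlabelled theta hyperplanes. Their proof does not construct the curve. Explicit reconstructions were given by Lehavi for $g=4$ and $g=5$ \cite{Leh4,Leh5} (see also \cite{CKRS}), and by \c{C}elik and Lehavi for $g=6,7$ \cite{CL}, the latter by certified numerical computation. \c{C}elik and Lehavi ask how to go beyond genus $8$. They also ask for a conceptual proof, and suggest nodal curves as one possible route. Theorem~\ref{thm:main} uses a different linear system from theirs, and its proof does go through nodal curves. A formula for $\theta_n(0)^4$ in any genus, which takes the curve itself as input, is in \cite{Cel}.

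Grushevsky and Salvati Manni \cite{GSM} showed that the \emph{gradients} of the odd theta functions determine the second order theta constants. Proposition~\ref{prop:rank2} and the recovery of $u$ are theirs. They point out that they do not treat the passage from gradients to hyperplanes, which forgets $N$ scalars. Recovering those scalars is the main new step here.

Formulas for a general curve of genus $4$ in terms of its theta constants are due to Hanselman, Pieper and Schiavone \cite{HPS}. Our quartics are those of Dubrovin \cite{Dub} and of van Geemen and van der Geer \cite{GG}. In \cite{ACE} they are evaluated numerically from a period matrix, using fourth derivatives of theta functions. We compute them algebraically. The system $(L)$ is the linearization of Mumford's equations for an abelian variety \cite{Mum66}.

\subsection{Outline}

Section~\ref{sec:setup} fixes notation and makes the systems $(R_\eta)$ explicit. Section~\ref{sec:genus3} illustrates them for plane quartics. Section~\ref{sec:nodal} proves Theorem~\ref{thm:main}(a), and Section~\ref{sec:equations} proves (b) and (c). Theorems~\ref{thm:constants} and~\ref{thm:aronhold} are proved in Sections~\ref{sec:constants} and~\ref{sec:aronhold}.

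\section{General notation and setup}\label{sec:setup}

We write $\ii=\sqrt{-1}$, and $e_1,e_2,\dots$ for standard basis vectors. Elements of $\F_2^g$ are represented by vectors with entries $0$ and $1$, and are also viewed as subsets of $\{1,\dots,g\}$.

\subsection{Theta functions}

Let $\tau$ be the period matrix of $C$ for a symplectic basis of homology that lifts the level $2$ structure. For $m=(\varepsilon,\delta)$ and $\sigma\in\F_2^g$, set
\[
\theta_m(z):=\sum_{\nu\in\varepsilon+2\Z^g}\ii^{\nu\cdot\delta}\,e^{\pi\ii\,\nu^T\tau\nu/4+\pi\ii\,\nu\cdot z},
\qquad
\Theta_\sigma(z):=\sum_{\nu\in\sigma+2\Z^g}e^{\pi\ii\,\nu^T\tau\nu/2+2\pi\ii\,\nu\cdot z}.
\]
The second order theta functions $\Theta_\sigma$ are even and linearly independent, and have no common zero. They form a $W$-valued function with Taylor expansion $\Theta=\Theta^{(0)}+\Theta^{(2)}+\Theta^{(4)}+\cdots$.

For odd $m$, let $l_m$ be the linear term of $\theta_m$ at $0$. By the Riemann--Kempf singularity theorem \cite[Chapter~VI]{ACGH}, $l_m\ne0$ exactly when the theta characteristic labelled $m$ has $h^0=1$, and then $l_m$ is an equation of its theta hyperplane. Our constructions commute with linear changes of the coordinates $x$, so we may take $x=z$. The $\theta_m$ embed $\C^g/2(\Z^g+\tau\Z^g)$ in projective space by the fourth power of a principal polarization. In particular, the $l_m$ span the space of linear forms.

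Multiplying the series gives Riemann's addition formula
\begin{equation}\label{eq:add}
\theta_m(z+z')\,\theta_m(z-z')=\Theta(z)^TP_m\,\Theta(z').
\end{equation}
The $P_m$ form an orthogonal basis of the space of matrices, so \eqref{eq:add} is equivalent to
\begin{equation}\label{eq:add2}
\Theta(z)\Theta(z')^T=2^{-g}\sum_m\theta_m(z+z')\,\theta_m(z-z')\,P_m .
\end{equation}
Each $P_a$ is an orthogonal matrix, and
\begin{equation}\label{eq:conj}
P_aP_mP_a^T=(-1)^{\langle a,m\rangle}P_m .
\end{equation}

\begin{proposition}[\cite{GSM}]\label{prop:rank2}
We have
\[
\sum_{m\text{ odd}}l_m^2P_m=2^{g-1}\big(\Theta^{(2)}\Theta^{(0)T}-\Theta^{(0)}\Theta^{(2)T}\big).
\]
\end{proposition}

\begin{proof}
Put $z'=0$ in \eqref{eq:add2}, take skew-symmetric parts, and compare the terms of degree $2$.
\end{proof}

\subsection{The linear systems}

\begin{lemma}\label{lem:true}
If $h_m=l_m$ for all $m$, then $y_{mn}=1$ solves $(R_\eta)$.
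\end{lemma}

\begin{proof}
The tensor $\sum l_m^2P_m$ has rank at most $2$, so its wedge square vanishes. By \eqref{eq:conj}, $P_m\wedge P_n$ is an eigenvector of $P_a$ on $\bigwedge^4W$ with eigenvalue $(-1)^{\langle a,m+n\rangle}$. Hence the terms with a given value of $m+n$ sum to zero separately.
\end{proof}

\begin{lemma}\label{lem:intrinsic}
The dimension of the space of solutions of $(R_\eta)$ depends only on $C$ and on the $2$-torsion point of its Jacobian labelled $\eta$.
\end{lemma}

\begin{proof}
Change the symplectic basis. By the theta transformation formula, the $\theta_m$ are permuted as the theta characteristics are. They are also multiplied by nonzero constants and by a common factor $e^{r(z)}$, where $r$ is a quadratic form. By \eqref{eq:add2}, $\Theta$ is replaced by $e^{2r}G\Theta$ for some $G\in\mathrm{GL}(W)$. By \eqref{eq:add}, the matrices attached to the theta characteristics change by one common change of basis and by individual nonzero scalars. The scalars are absorbed in the unknowns.
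\end{proof}

We may therefore concentrate on $\eta_0:=(0,e_g)$. The pairs in $\Sigma_{\eta_0}$ correspond to the odd characteristics $(\varepsilon,\delta)$ of genus $g-1$: append $0$ to $\varepsilon$, and append $0$ or $1$ to $\delta$. Write $y_{\varepsilon\delta}$ for the unknown attached to this pair, and $Q_{\varepsilon\delta}$ for the product of its two linear forms.

\begin{lemma}\label{lem:explicit}
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\F_2^{g-1}$ be nonzero with sum zero. Every solution of $(R_{\eta_0})$ satisfies
\begin{equation}\label{eq:E}
\sum_{j\in\Z/3}\ \sum_{\delta\cdot\varepsilon_j=1}(-1)^{\delta\cdot\varepsilon_{j+1}}\,y_{\varepsilon_j\delta}\,Q_{\varepsilon_j\delta}^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
The coordinate of $P\wedge P'$ with indices $\sigma_0,\sigma_1,\sigma_2,\sigma_3$ is the sum of
\[
P_{\sigma_0\sigma_1}P'_{\sigma_2\sigma_3}+P'_{\sigma_0\sigma_1}P_{\sigma_2\sigma_3}
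\]
over the cyclic permutations of $1,2,3$. Take $\sigma_0=0$ and $\sigma_j=(\varepsilon_j,0)$. For the pair attached to $(\varepsilon,\delta)$, this coordinate is $2(-1)^{\delta\cdot\varepsilon_{j+1}}$ if $\varepsilon=\varepsilon_j$, and it is zero if $\varepsilon$ is none of the $\varepsilon_j$.
\end{proof}

\section{Genus 3: six pairs of bitangents}\label{sec:genus3}

For a plane quartic, $\cA_d$ is a skew-symmetric $8\times8$ matrix of conics, and each Steiner complex consists of six pairs of bitangents. Equation \eqref{eq:E} is a linear relation among the squares of the six corresponding conics.

\begin{proposition}
Theorem~\ref{thm:main}(a) holds for every smooth plane quartic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:intrinsic} we may take $\eta=\eta_0$. On $C$, each conic $Q_{\varepsilon\delta}$ is the square of a section of $K_C+\eta$, whose divisor consists of the four contact points. These are six pairwise non-proportional vectors in the two-dimensional space $H^0(K_C+\eta)$. Their fourth powers satisfy exactly one linear relation. So the space of solutions has dimension at most $1$, and it is nonzero by Lemma~\ref{lem:true}.
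\end{proof}

This argument cannot work for large $g$. Each equation \eqref{eq:E} involves $3\cdot2^{g-2}$ quartics in $g$ variables, and so many quartics satisfy many relations. The equations have to be used together.

\section{Degeneration to rational nodal curves}\label{sec:nodal}

In this section we prove Theorem~\ref{thm:main}(a). At a general rational curve with $g$ nodes, the solutions of \eqref{eq:E} depend on at most $g-1$ parameters. The first order of a smoothing removes all but one of them.

\subsection{Limits of theta hyperplanes}

We use the standard description of period matrices near a rational nodal curve; see \cite[Chapter~III]{Fay} and \cite[Chapter~IIIb, \S5]{Tata}. Let $a_1,b_1,\dots,a_g,b_g\in\C$ be distinct, and glue $a_j$ to $b_j$ in $\PP^1$. The resulting curve has a deformation over a polydisc with coordinates $q_1,\dots,q_g$, whose fibres are smooth when all $q_j\neq 0$. Its period matrix satisfies $e^{\pi\ii\tau_{jj}}=q_j$. For $j\ne k$, the entry $\tau_{jk}$ is a holomorphic function of $q_1^2,\dots,q_g^2$, and its value $\tau^0_{jk}$ at the origin satisfies
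\begin{equation}\label{eq:cross}
e^{2\pi\ii\tau^0_{jk}}=\frac{(a_j-a_k)(b_j-b_k)}{(a_j-b_k)(b_j-a_k)}.
\end{equation}
Every choice of logarithms in \eqref{eq:cross} occurs for some symplectic basis. The cross-ratio is not $1$, so $\tau^0_{jk}\notin\Z$.

On the smooth fibres, $l_m$ is a nonzero constant times
\begin{equation}\label{eq:h}
h_{\varepsilon\delta}:=\frac1{2\ii}\sum_{\nu\equiv\varepsilon\bmod2}\ii^{\nu\cdot\delta}\,
\prod_jq_j^{(\nu_j^2-\varepsilon_j)/4}\,
\exp\Big(\frac{\pi\ii}2\sum_{j<k}\nu_j\nu_k\tau_{jk}\Big)\,(\nu\cdot x),
\end{equation}
which is holomorphic on the whole polydisc. We restrict to the disc
\[
q_g=0,\qquad q_1=\dots=q_{g-1}=q .
\]
Here $\tau_{jk}=\tau_{jk}^0+O(q^2)$. For a pair in $\Sigma_{\eta_0}$, only the terms with $\nu_g=0$ survive. Both forms of the pair are thus given by \eqref{eq:h} with indices running from $1$ to $g-1$. From now on $\varepsilon,\delta\in\F_2^{g-1}$, and $Q_{\varepsilon\delta}^2=h_{\varepsilon\delta}^4$.

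Let $h^0_{\varepsilon\delta}$ be the value of $h_{\varepsilon\delta}$ at $q=0$. Only the terms with $\nu_j=\pm1$ for $j\in\varepsilon$ and $\nu_j=0$ for $j\notin\varepsilon$ contribute to it. So it involves only the variables $x_j$ with $j\in\varepsilon$, and it depends only on the restriction of $\delta$ to $\varepsilon$. We need two special cases, both read off from \eqref{eq:h}. For $\varepsilon=e_j$,
\begin{equation}\label{eq:one}
h_{e_j\delta}=x_j+2q\sum_{k\ne j}(-1)^{\delta_k}\big(\cos(\pi\tau^0_{jk})\,x_j+2\ii\sin(\pi\tau^0_{jk})\,x_k\big)+O(q^2).
\end{equation}
For $\varepsilon=e_j+e_k$, the form $h^0_{\varepsilon\delta}$ equals $2L_{jk}$ if $\delta_j=1$, and $2L_{kj}$ if $\delta_k=1$, where
\[
L_{jk}:=\cos(\pi\tau^0_{jk}/2)\,x_j+\ii\sin(\pi\tau^0_{jk}/2)\,x_k .
\]
The four forms $x_j,x_k,L_{jk},L_{kj}$ are pairwise independent, because $\tau_{jk}^0\notin\Z$ and the last two have determinant $1$.

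\begin{lemma}\label{lem:generic}
The points $a_j,b_j$ and the logarithms in \eqref{eq:cross} can be chosen so that the following holds for all odd $(\varepsilon,\delta)$ and all distinct $j,k\in\varepsilon$. The coefficients of $x_j$ and $x_k$ in $h^0_{\varepsilon\delta}$ are nonzero, and the forms $h^0_{\varepsilon\delta}$ and $h^0_{\varepsilon,\delta+e_j+e_k}$ are independent.
\end{lemma}

\begin{proof}
The $\tau^0_{jk}$ are holomorphic functions on the universal cover of the configuration space of the $2g$ points, which is connected. It therefore suffices to satisfy the condition for one choice of $\varepsilon,\delta,j,k$ at a time.

Let $r,s\in\varepsilon$ be distinct. Moving $a_r$ once around $a_s$ adds $1$ to $\tau^0_{rs}$ and fixes the other entries. For $\nu_r,\nu_s=\pm1$ we have $\ii^{\nu_r\nu_s}=-\ii\cdot\ii^{\nu_r+\nu_s}$. So this move turns each $h^0_{\varepsilon\delta}$ into a nonzero constant times $h^0_{\varepsilon,\delta+e_r+e_s}$. Since $\delta$ meets $\varepsilon$ in an odd number of elements, we may assume that it meets $\varepsilon$ in $\{j\}$.

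Now let $b_r$ tend to $a_r$ for all $r\ne j,k$. On a suitable sheet, all entries other than $\tau^0_{jk}$ tend to $0$. The two forms then tend to nonzero multiples of $L_{jk}$ and $L_{kj}$, which satisfy the condition. The condition is open, so it also holds near this limit.
\end{proof}

We fix such a choice.

\subsection{Solutions near the nodal curve}

\begin{lemma}\label{lem:order0}
Let $y$ satisfy all equations \eqref{eq:E} at $q=0$. Then $y_{\varepsilon\delta}=0$ if $\varepsilon$ has at least two elements, and $y_j:=y_{e_j\delta}$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Set $y_{\varepsilon\delta}=0$ when $\varepsilon\cdot\delta=0$. Suppose that $j,k\in\varepsilon$ are distinct, and let $\sigma\in\F_2^{g-1}$ satisfy $\sigma_j\ne\sigma_k$. Take \eqref{eq:E} for the triple $(\varepsilon,\sigma,\sigma+\varepsilon)$ and apply $\partial_j\partial_k$. Each of $\sigma$ and $\sigma+\varepsilon$ contains only one of $j$ and $k$, so their terms are annihilated. We are left with
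\[
\sum_\delta(-1)^{\delta\cdot\sigma}\varphi(\delta)=0,
\qquad
\varphi(\delta):=y_{\varepsilon\delta}\,(\partial_jh^0_{\varepsilon\delta})(\partial_kh^0_{\varepsilon\delta})\,(h^0_{\varepsilon\delta})^2 .
\]
The Fourier transform of $\varphi$ is thus supported on $\{\sigma_j=\sigma_k\}$, and hence $\varphi(\delta)=\varphi(\delta+e_j+e_k)$. For odd $(\varepsilon,\delta)$, Lemma~\ref{lem:generic} shows that the two sides are multiples of independent quadrics. So both vanish, and the same lemma gives $y_{\varepsilon\delta}=0$.

Now take the triple $(e_j,\sigma,\sigma+e_j)$ with $\sigma\ne0,e_j$. By the first part, the terms of $\sigma$ and $\sigma+e_j$ are multiples of monomials $x_k^4$ with $k\ne j$. The coefficient of $x_j^4$ gives $\sum_\delta(-1)^{\delta\cdot\sigma}y_{e_j\delta}=0$. So $y_{e_j\delta}$ depends only on $\delta_j$, which equals $1$ for odd characteristics.
\end{proof}

\begin{lemma}\label{lem:order1}
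Over the ring $\C\{q\}$ of convergent power series, the solutions of the equations \eqref{eq:E} form a module of rank at most $1$.
\end{lemma}

\begin{proof}
This module is the kernel of a matrix over a discrete valuation ring, so it is saturated. Its rank is therefore the dimension of the space of values $y(0)$. Let $y$ be a solution, and describe $y(0)$ by the numbers $y_1,\dots,y_{g-1}$ of Lemma~\ref{lem:order0}. It suffices to show that $y_1=0$ forces $y_j=0$ for all $j\neq1$.

Suppose $y_1=0$. Take the coefficient of $q$ in \eqref{eq:E} for the triple $(e_j,e_1,e_j+e_1)$. The terms that involve $y'(0)$ lie in the span of
\[
x_j^4,\quad x_1^4,\quad L_{j1}^4,\quad L_{1j}^4 .
\]
The only other terms come from $\varepsilon=e_j$. By \eqref{eq:one}, their sum is
\[
2^{g+1}\,y_j\,x_j^3\big(\cos(\pi\tau^0_{j1})\,x_j+2\ii\sin(\pi\tau^0_{j1})\,x_1\big).
\]
Since $\sin(\pi\tau_{j1}^0)\ne0$, the form $y_jx_j^3x_1$ lies in that span.

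On the other hand, $x_j^3x_1$ and the four fourth powers are linearly independent. Indeed, a linear functional vanishing on all five corresponds to a binary quartic with a double zero and three further zeros, so it is zero. Hence $y_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:order1}, the equations \eqref{eq:E} have corank at most $1$ at some point of the polydisc. By semicontinuity they do so at a nearby smooth fibre, and then on a nonempty open subset of Teichm\"uller space. This subset contains a non-hyperelliptic curve with $N$ theta hyperplanes. By Lemmas~\ref{lem:true} and~\ref{lem:explicit}, the solutions of $(R_{\eta_0})$ for that curve form a line.

Consider the moduli space of pairs $(C,\eta)$, where $C$ is a non-hyperelliptic curve with $N$ theta hyperplanes and $\eta$ is a nonzero $2$-torsion point. It is irreducible, and finite over an open subset of $\mathcal M_g$. By Lemma~\ref{lem:intrinsic}, the dimension of the space of solutions is a function on it. This function is upper semicontinuous in the Zariski topology, is everywhere at least $1$, and takes the value $1$. So for a general $C$ it equals $1$ for every $\eta$.
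\end{proof}

\section{The rank two tensor and the equations of the curve}\label{sec:equations}

\subsection{Recovering the weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:true}, the vector $d_m=(l_m/h_m)^2$ has the required property. Let $y$ consist of one nonzero solution of each $(R_\eta)$. By (a), any admissible $d$ has $(d_md_n)$ proportional to $(y_{mn})$ on each Steiner complex.

Given odd $m\ne n$, choose a second pair $\{p,p'\}$ in $\Sigma_{m+n}$. Then $m+p=n+p'$ and $m+p'=n+p$, so
\begin{equation}\label{eq:squares}
\frac{d_m^2}{d_n^2}=\frac{y_{mp}}{y_{np'}}\cdot\frac{y_{mp'}}{y_{np}} .
\end{equation}
After extracting square roots, we know $d$ up to a scalar and $N$ signs. Proportionality on the Steiner complexes is a system of linear equations over $\F_2$ for these signs.

For uniqueness, let $f$ be the ratio of two admissible vectors. By \eqref{eq:squares} we may scale it so that all $f_m=\pm1$. Then $f_mf_n=\chi(m+n)$ for a function $\chi\colon\F_2^{2g}\to\{\pm1\}$.

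Let $\eta,\eta'\in\F_2^{2g}$. They lie in a nondegenerate subspace of dimension at most $4$, whose orthogonal complement is nonzero because $g\ge3$. So some quadratic refinement of $\langle\cdot,\cdot\rangle$ with Arf invariant $1$ vanishes at $\eta$ and $\eta'$. Equivalently, there is an $m$ with $m$, $m+\eta$ and $m+\eta'$ all odd. Hence
\[
\chi(\eta)\chi(\eta')=f_{m+\eta}f_{m+\eta'}=\chi(\eta+\eta').
\]
Thus $\chi=(-1)^{\langle a,\cdot\rangle}$ for some $a$, and $f$ is proportional to $\chi$.
\end{proof}

\subsection{The quartics}

Let $\Gamma_{00}$ be the space of linear combinations of the $\Theta_\sigma$ that vanish to order at least $4$ at the origin. Let $B\subset\PP^{g-1}$ be the common zero set of their terms of degree $4$. We use the following known result.

\begin{theorem}[\cite{GG,BDDG,BD}]\label{thm:base}
For every smooth canonical curve $B=C$, unless $g=4$ and $C$ lies on a quadric cone. In that case $B$ consists of $C$ and the vertex.
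\end{theorem}

We recall the argument for a curve cut out by quadrics, which covers the general curve of genus $g\ge5$. The elements of $\Gamma_{00}$ vanish on the surface $C-C$ \cite{GG}, so $C\subset B$. Conversely, let $\xi$ be a double point of the theta divisor, with tangent cone $Q$. Then $\theta_0(\xi+z)\theta_0(\xi-z)$ lies in $\Gamma_{00}$ and has leading term $Q^2$. These tangent cones span the quadrics through $C$ \cite{Gre}, so $B\subset C$.

\begin{proposition}\label{prop:quartics}
Let $C$ be any smooth canonical curve. Suppose that
\[
c\sum_{m\text{ odd}}(-1)^{\langle a,m\rangle}l_m^2P_m=wu^T-uw^T
\]
with $c\ne0$. Then $Z(u,w)=B$, and $\big((u^TP_nu)^2\big)_n$ is proportional to $\big(\theta_n(0)^4\big)_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:conj}, replacing $(u,w)$ by $(P_a^Tu,P_a^Tw)$ multiplies the $n$-th coordinate of $F$ and of $U$ by the same sign. So we may assume $a=0$.

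The $l_m$ are not all proportional, so the values of $\sum l_m^2P_m$ are not all proportional. By Proposition~\ref{prop:rank2}, the images of the nonzero values are planes whose intersection is $\C\Theta^{(0)}$. They all contain $u$. Rescaling $u$ and $w$ does not change $Z(u,w)$, so we may assume
\[
u=\Theta^{(0)},\qquad w=\Theta^{(2)}+r\,\Theta^{(0)}
\]
for a quadratic form $r$. Then $u^TP_nu=\theta_n(0)^2$ by \eqref{eq:add}, which proves the last assertion.

Formula \eqref{eq:add} remains true when $\Theta$ is multiplied by $e^{r}$ and every $\theta_n$ by $e^{r/2}$. For even $n$, write the Taylor expansions as
\[
e^r\Theta=u+w+w_4+\cdots,\qquad e^{r/2}\theta_n=c_0+c_2+c_4+\cdots.
\]
Put $z=sx$ and $z'=tx$ in \eqref{eq:add}. The coefficients of $1$, $s^2$, $s^4$ and $s^2t^2$ give
\[
u^TP_nu=c_0^2,\qquad u^TP_nw=2c_0c_2,\qquad u^TP_nw_4=2c_0c_4+c_2^2,\qquad w^TP_nw=12c_0c_4-2c_2^2 .
\]
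Whether or not $c_0=0$, it follows that $F_n=6\,u^TP_nw_4$.

The matrices $P_n$ with $n$ even span the symmetric matrices, and $u\ne0$. So the map $v\mapsto(u^TP_nv)_n$ is injective on $W$. Let $W_0\subset W$ be the span of $\Theta^{(0)}$ and the values of $\Theta^{(2)}$; its image is $U$. Since $w_4(x)\equiv\Theta^{(4)}(x)$ modulo $W_0$, we have $x\in Z(u,w)$ if and only if $\Theta^{(4)}(x)\in W_0$.

Finally, $\Gamma_{00}$ consists of the functions $\lambda\circ\Theta$, where $\lambda$ is a linear form vanishing on $W_0$. So this condition says exactly that $x\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By (b), $\cA_d$ is a tensor of the form considered in Proposition~\ref{prop:quartics}. It can be written as $wu^T-uw^T$ by Proposition~\ref{prop:rank2} and \eqref{eq:conj}. Now apply Proposition~\ref{prop:quartics} and Theorem~\ref{thm:base}.
\end{proof}

\begin{remark}
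Part (a) is an open condition, so it also holds for a general principally polarized abelian variety of dimension $g\ge3$, with the hyperplanes $l_m=0$. Part (b) and the formula for the theta constants then hold with the same proofs.
\end{remark}

\section{Theta constants: equations for every curve}\label{sec:constants}

For $m=(\varepsilon,\delta)$ and $\eta=(\alpha,\beta)$, put
\[
\zeta(m,\eta):=\ii^{-\alpha\cdot\delta}\,(-1)^{\sum_j(\varepsilon_j+\alpha_j)\delta_j\beta_j},
\]
with the exponents computed in $\Z$. For a vector $X=(X_m)$ indexed by all $4^g$ characteristics, define
\[
M_\eta(X):=\sum_m\zeta(m,\eta)\,X_mX_{m+\eta}\,P_m .
\]
Let $p=(\tau\alpha+\beta)/4$. The series for $\theta_m$ shows that $\theta_m(z+2p)$ equals $\zeta(m,\eta)\theta_{m+\eta}(z)$ times an exponential factor independent of $m$. Write $\theta(z)=(\theta_m(z))_m$. Evaluating \eqref{eq:add2} at $(z+p,p)$ gives
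\begin{equation}\label{eq:M}
M_\eta(\theta(z))=c_\eta(z)\,\Theta(z+p)\,\Theta(p)^T,
\end{equation}
where $c_\eta$ vanishes nowhere. In particular $M_\eta(\theta(0))$ has rank $1$. Let $\rho_\eta$ be one of its nonzero rows.

The system $(L)$ has unknowns $\xi_m$ for odd $m$, and we set $\xi_m=0$ for even $m$. It requires that, for every $\eta\in\F_2^{2g}$,
\begin{equation}\tag{$L$}
\text{each row of }\ \sum_m\zeta(m,\eta)\big(\theta_m(0)\,\xi_{m+\eta}+\theta_{m+\eta}(0)\,\xi_m\big)P_m\ \text{ is a multiple of }\rho_\eta .
\end{equation}

\begin{lemma}\label{lem:tangent}
The solutions of $(L)$ are the vectors $(l_m(v))_m$ with $v\in\C^g$.
\end{lemma}

\begin{proof}
Let $A$ be the abelian variety embedded by $\theta(z)$. By Kempf's theorem \cite{Kem}, the ideal of an abelian variety embedded by the fourth power of an ample line bundle is generated by quadrics.

Consider the quadrics expressing that each row of $M_\eta(X)$ is a multiple of $\rho_\eta$. They vanish on $A$ by \eqref{eq:M}. We claim that they span all quadrics through $A$. The products $\theta_m\theta_{m+\eta}$ have different factors of automorphy for different $\eta$, so we may treat one $\eta$ at a time. The entries of $M_\eta(X)$ have the same span as the monomials $X_mX_{m+\eta}$, because the $P_m$ are independent. Fix a column in which $\rho_\eta$ is nonzero. Modulo our quadrics, every entry is a multiple of an entry of that column. By \eqref{eq:M}, the entries of that column restrict to independent functions on $A$. This proves the claim.

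The linearizations of these quadrics at $\theta(0)$ therefore define the tangent space to the affine cone over $A$. That space is spanned by $\theta(0)$ and the vectors $(l_m(v))_m$. The system $(L)$ selects the tangent vectors supported on odd characteristics, and $\theta(0)$ is a nonzero vector supported on even ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Since the $l_m$ span the linear forms, Lemma~\ref{lem:tangent} identifies the space of solutions with $\C^g$ in such a way that $h_m=l_m$. Apply Propositions~\ref{prop:rank2} and~\ref{prop:quartics} and Theorem~\ref{thm:base}.
\end{proof}

\section{Sets of $g+4$ hyperplanes: Aronhold's count}\label{sec:aronhold}

Let $g\ge2$, and let $\mathbf m$ be a tuple of $g+4$ distinct odd characteristics. Consider the tuples of hyperplanes $l_m=0$, $m\in\mathbf m$, as the curve, the symplectic basis and the linear coordinates vary. Let $Y(\mathbf m)\subset(\widehat\PP^{g-1})^{g+4}$ be their Zariski closure, where $\widehat\PP^{g-1}$ is the dual projective space. It is irreducible, because Teichm\"uller space is a connected manifold.

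\begin{proposition}\label{prop:dominant}
For every $g\ge2$ there is an $\mathbf m$ with $Y(\mathbf m)=(\widehat\PP^{g-1})^{g+4}$.
\end{proposition}

\begin{proof}
For $g=2$ the six odd characteristics give the six branch points, which are arbitrary. Let $g\geq3$, and suppose that $(m_1,\dots,m_{g+3})$ works in genus $g-1$. Write $l_r$ for $l_{m_r}$. Let $(m;\varepsilon\delta)$ denote the characteristic obtained by appending a characteristic of genus $1$ to $m$. We take $\mathbf m$ to consist of
\[
(0;11),\quad(m_1;10),\quad(m_2;01),\quad(m_3;01),\quad(m_r;00)\ \text{ for }4\le r\le g+3 .
\]
Let $\mathcal D$ be the divisor on which the last $g$ hyperplanes are linearly dependent. Since $Y(\mathbf m)$ is irreducible, it suffices to show that it contains $\mathcal D$ and is not contained in $\mathcal D$. Let $C_0$ be a general curve of genus $g-1$, with period matrix $\tau_0$.

We first show that $\mathcal D\subset Y(\mathbf m)$. Attach an elliptic curve with period $\tau_1$ to $C_0$ at a point $p$. By \cite[Chapter~III]{Fay} and \cite{Yam}, there is a smoothing with period matrix
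\[
\begin{pmatrix}\tau_0&tv\\tv^T&\tau_1\end{pmatrix}+O(t^2),
\]
where $v\in\C^{g-1}$ represents the canonical image of $p$. Denoting the theta functions of $\tau_1$ by $\vartheta_e$, we get
\[
\theta_{(m;e)}(z,z_g)=\theta_m(z)\,\vartheta_e(z_g)+\frac t{2\pi\ii}\,\partial_v\theta_m(z)\,\vartheta_e'(z_g)+O(t^2).
\]
Take linear terms, substitute $z_g=2\pi\ii s/t$, and let $t\to0$. The hyperplane labelled $(0;11)$ tends to $s=0$, because $\theta_0(0)\ne0$ for general $C_0$. The hyperplane labelled $(m_r;e)$ tends to
\[
l_r(z)+\kappa_e\,l_r(v)\,s=0,\qquad\kappa_e:=\vartheta_e''(0)/\vartheta_e(0).
\]
Up to a common constant, the numbers $-\kappa_e$ are the values of $\wp$ at the three half periods. So $\lambda:=(\kappa_{10}-\kappa_{00})/(\kappa_{01}-\kappa_{00})$ takes every value other than $0$ and $1$. After replacing $z$ by $z-\kappa_{00}sv$ and rescaling $s$, the limit is
\begin{equation}\label{eq:limit}
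(s,\ l_1+c_1s,\ l_2+c_2s,\ l_3+c_3s,\ l_4,\dots,l_{g+3}),
\end{equation}
where $(c_1:c_2:c_3)=(\lambda l_1(v):l_2(v):l_3(v))$.

As $p$ and $\lambda$ vary, $(c_1:c_2:c_3)$ runs through a dense subset of $\PP^2$. By induction, the tuples $(l_r)$ that occur are Zariski dense. Hence $Y(\mathbf m)$ contains every tuple of the form \eqref{eq:limit}. A general point of $\mathcal D$ has this form in suitable coordinates, so $\mathcal D\subset Y(\mathbf m)$.

To show that $Y(\mathbf m)\not\subset\mathcal D$, glue two points $p,p'$ of $C_0$ and smooth the node. Put $q=e^{\pi\ii\tau_{gg}}$. Up to $O(q^2)$, the other blocks of the period matrix are $\tau_0$ and the Abel--Jacobi image $b$ of $p-p'$ \cite[Chapter~III]{Fay}. Thus
\[
\theta_{(m;00)}(z,z_g)=\theta_m(z)+q\big(e^{2\pi\ii z_g}\theta_m(z+b)+e^{-2\pi\ii z_g}\theta_m(z-b)\big)+O(q^2).
\]
The determinant of the last $g$ linear forms is therefore
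\[
4\pi\ii\,q\sum_{r=4}^{g+3}D_r\,\theta_{m_r}(b)+O(q^2),
\]
where the $D_r$ are the signed maximal minors of $(l_4,\dots,l_{g+3})$. They are nonzero by induction.

Fix a general $p'$, and regard $\theta_{m_r}(b)$ as a function of $p$ on the universal cover of $C_0$. It is nonzero, since its derivative at $p=p'$ is given by $l_r(p')\ne0$. For different $r$ these functions have different factors of automorphy, so they are linearly independent. Hence the determinant does not vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aronhold}]
The smooth canonical curves in $\PP^{g-1}$ form a variety of dimension
\[
(3g-3)+(g^2-1)=(g+4)(g-1),
\]
and each has finitely many theta hyperplanes. So the variety $I_k$ of such curves with $k$ marked theta hyperplanes has dimension at most $(g+4)(g-1)$. In particular, $I_{g+5}$ does not dominate $(\widehat\PP^{g-1})^{g+5}$.

Non-hyperelliptic curves are dense for $g\ge3$, so Proposition~\ref{prop:dominant} shows that $I_{g+4}$ dominates $(\widehat\PP^{g-1})^{g+4}$. The target has dimension $(g+4)(g-1)$, so the general fibre is nonempty and finite.
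\end{proof}

\end{document}
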